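\documentclass[10pt]{iopart}
\usepackage{cite}
\usepackage{times}

\begin{document}

\title[Prescribed temperature fluctuations]{Prescribed temperature fluctuations and the tails of mixed distributions in the canonical ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse temperature of a finite perfect gas in contact with a heat bath has an inverse $\chi^2$ density, and not the $\chi^2$ density from which $q$-exponential distributions are obtained. Touchette asked which energy function would produce the latter. We solve this inverse problem for a whole class of densities. For every $n$, each hyperbolically completely monotone density whose mean is the inverse temperature of the bath is \emph{exactly} the density of the microcanonical inverse temperature of an essentially unique gas of $n$ independent particles. The class contains the $\chi^2$, inverse $\chi^2$, log-normal and $F$ densities of superstatistics. For energy functions independent of $n$ we prove a large deviation analog, in which the $\chi^2$ density singles out the Landau density of states. We also find the tail of the mixed Gibbs distribution for general systems of fixed size. The exponential momentum tail of the perfect gas persists for every interaction bounded from below, and a power law requires the temperature to grow exponentially with the energy.
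\end{abstract}

\section{Introduction}
\label{s1}

A finite system in contact with a heat bath has a fluctuating energy, so any temperature read from this energy fluctuates too. Superstatistics also works with a fluctuating inverse temperature $\beta$, but there the density $f(\beta)$ is usually chosen to fit the data. Can a density chosen in this way be produced by ordinary canonical fluctuations? If it can, are interactions needed, or do independent particles suffice?

The best-known example suggests that there is little freedom. For $n$ free particles in one dimension and a bath at inverse temperature $\beta_0$, Touchette \cite{touchette} obtained the large deviation approximation
\begin{equation}
f_n^{ld}(\beta)\propto\beta^{-n/2-2}e^{-n\beta_0/(2\beta)},
\label{fld}
\end{equation}
and reported that the resulting mixture of Gibbs distributions decays exponentially in the momentum. The power laws of non-extensive statistics come instead from the $\chi^2$ density of Wilk and W\l odarczyk \cite{wilk} and Beck \cite{beck},
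\begin{equation}
f_n^B(\beta)=\frac1{\Gamma(n/2)}\left(\frac n{2\beta_0}\right)^{n/2}\beta^{n/2-1}e^{-n\beta/(2\beta_0)}.
\label{fB}
\end{equation}
Three questions were left open in \cite{touchette}. Which one-particle energy $u(x)$ leads to Eq.~(\ref{fB})? Which mixed distributions follow from other energy functions? What happens when the particles interact?

Our purpose is to show that the freedom is in fact considerable, and to locate its limits. First, we solve the inverse problem exactly, at every finite $n$, for a class of densities which includes the three standard families of superstatistics (Result~1). This is our main result. Second, we solve it at the level of large deviations when $u(x)$ is not allowed to depend on $n$ (Result~2). Third, we give the tail of the mixed distribution for general energy functions, with or without interactions (Result~3). Finally, we apply these results to the $\chi^2$ density, and prove that no energy function bounded from below can produce it (Result~4).

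\section{Panorama of temperature distributions}
\label{s2}

Four lines of earlier work bear on these questions. We go through them in turn, indicating what is borrowed from each.

\begin{itemize}
\item \textbf{Superstatistical densities.} Beck and Cohen \cite{beckcohen} extended the $\chi^2$ model to arbitrary densities $f(\beta)$. The $\chi^2$, inverse $\chi^2$ and log-normal families were later singled out as the main classes met in applications \cite{bcs}. They are usually motivated by sums or products of random variables attached to the environment. Recent work reconstructs $f(\beta)$ from measured kinetic energies \cite{davis2026}. That is a different inverse problem from ours, in which the unknown is the Hamiltonian.

\item \textbf{Temperatures of finite systems.} A $\chi^2$ law for the temperature, rather than for its inverse, was also noted in \cite{aringazin}. The two definitions of $\beta$ used below are compared as statistical estimators in \cite{falcioni}. Bir\'o \textit{et al.}~\cite{biro} relate the index $q$ to the heat capacity and the temperature variance through a second-order expansion. Davis and Guti\'errez \cite{davis2018} have shown that the parameter $\beta$ of a superstatistical ensemble cannot be a phase-space function. This does not conflict with what follows. As in \cite{touchette}, our ensemble is canonical, and the mixed distribution is the average of the Gibbs distributions assigned to its microstates. It is not the one-particle marginal of the ensemble.

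\item \textbf{Tails of mixtures.} Touchette and Beck \cite{tb} obtained the high-energy behavior of a mixture from the behavior of a \emph{given} $f(\beta)$ near $\beta=0$, by a variational argument (see also \cite{beck2006}). Section~\ref{s4} uses the same variational idea. It starts from the Hamiltonian, however, and needs no asymptotic formula for $f(\beta)$.

\item \textbf{Related results in probability.} Cordero-Erausquin and Klartag \cite{cek} proved that a log-concave density is essentially determined by the law of its logarithmic gradient, and Fathi \cite{fathi} connected this with Stein kernels. The first step of our construction is the elementary one-dimensional case of their results. It gives the density of states of the whole system, but does not say whether that system can be split into independent particles. Our proof that it can was suggested by the first-passage formulae for branching processes of \cite{dfm,vidmar}, and is related to the infinite divisibility of Fr\'echet laws \cite{bosch}. The class of densities that we treat is Bondesson's \cite{bondesson}. The exponential family generated by the Landau distribution \cite{landau}, and its role in large deviations, are discussed by Letac \cite{letac}.
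\end{itemize}

We are not aware of an earlier solution of the inverse problem posed in \cite{touchette}.

\section{The inverse problem in the canonical ensemble}
\label{s3}

Consider $n$ independent classical particles with one-particle energy $u(x)$ and total energy $E_n=nU_n=\sum_iu(x_i)$, in contact with a bath at inverse temperature $\beta_0>0$. Brackets $\langle\cdot\rangle$ denote canonical averages at $\beta_0$. Only the one-particle density of states matters. This is the measure $\rho$ which assigns to a set of energies the volume of the corresponding states. We assume that $\rho$ has no atoms and that
\begin{equation}
Z(\beta)=\int e^{-\beta u(x)}dx=\int e^{-\beta\varepsilon}\rho(d\varepsilon)<\infty\qquad(\beta>0).
\end{equation}
Every such $\rho$ comes from an energy function, for instance $u(x)=\inf\{\varepsilon:\rho(-\infty,\varepsilon]\geq x\}$ on the interval $0<x<\rho(-\infty,\infty)$. Two gases are called \emph{equivalent} if their densities of states differ by a shift of the energy and a constant factor. This amounts to adding an affine function to $\ln Z$, and has no effect on temperatures.

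We use two of the definitions of temperature given in \cite{touchette}.

\begin{itemize}
\item \textbf{Thermodynamic temperature.} The mean energy $\bar u(\beta)=-d\ln Z/d\beta$ is strictly decreasing, and $\beta_{th}$ is the solution of $\bar u(\beta_{th})=U_n$. We put $\beta_{th}=0$ if $U_n\geq\bar u(0+)$.

\item \textbf{Microcanonical temperature.} If $\Omega_n(E)$ is the density of states of the $n$ particles, then $\beta_\Omega=d\ln\Omega_n/dE$ at $E=E_n$. We call the gas \emph{regular} if $\Omega_n$ is continuous on the real line, is positive and continuously differentiable on an open interval, vanishes elsewhere, and if $\beta_\Omega$ is a one-to-one function of $E$ on that interval. The last condition is the one needed for the change of variables from energy to temperature.
\end{itemize}

A positive function on $(0,\infty)$ is \emph{hyperbolically completely monotone} (HCM) if it is a pointwise limit of functions
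\begin{equation}
N\beta^{\alpha-1}\prod_{i=1}^m(t_i+\beta)^{-\gamma_i},\qquad N,t_i,\gamma_i>0,\quad\alpha\mbox{ real}.
\label{hcm}
\end{equation}
This is one of the equivalent definitions in \cite[Chap.~5]{bondesson}. HCM functions are smooth. The gamma, inverse gamma, log-normal, $F$ and generalized inverse Gaussian densities are HCM, and so is the density of any product or ratio of independent variables with HCM densities \cite{bondesson}.

We need two more classes of functions \cite[Chaps.~2, 6, 7]{ssv}. A \emph{Stieltjes function} is a pointwise limit of finite sums $\sum_jc_j/(t_j+\beta)$ with $c_j,t_j>0$. It is completely monotone, that is, it is the Laplace transform of a positive measure on $[0,\infty)$. A \emph{complete Bernstein function} is $\beta$ times a Stieltjes function. Both classes are closed under pointwise limits and convergent positive mixtures. A non-zero function belongs to one class if and only if its reciprocal belongs to the other.

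\medskip\noindent
\textbf{Result 1.} \textit{Let $f$ be an HCM probability density with mean $\beta_0$. For every $n\geq1$ there is a regular gas of $n$ independent particles whose inverse temperature $\beta_\Omega$ has exactly the density $f$. This gas is unique up to equivalence. It is given by}
\begin{eqnarray}
Q(\beta)=\int_\beta^\infty(b-\beta_0)f(b)\,db,\qquad\tau(\beta)=\frac{Q(\beta)}{f(\beta)},\label{tau}\\
E(\beta)=-\int_{\beta_0}^\beta\frac{db}{\tau(b)},\qquad Z(s)=\left[\int_0^\infty e^{-(s-\beta_0)E(\beta)}f(\beta)\,d\beta\right]^{1/n}.\label{sol}
\end{eqnarray}

The function $\tau$ is known as the Stein kernel of $f$. The difficulty is to show that the $n$th root in Eq.~(\ref{sol}) is the Laplace transform of a \emph{positive} measure. The proof has four steps.

\medskip\noindent
\textbf{Step 1: the total density of states.} Note that $Q(\beta)=\int_0^\beta(\beta_0-b)f(b)\,db$ as well, so $Q$ is positive and tends to zero at $0$ and $\infty$. Suppose that a regular gas produces $f$, and let $p(E)\propto\Omega_n(E)e^{-\beta_0E}$ be the density of its total energy. The map $E\mapsto\beta_\Omega$ is strictly monotone with range $(0,\infty)$. Call its inverse $E(\beta)$. Since $p'=(\beta_\Omega-\beta_0)p$,
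\begin{equation}
p(E(\beta_2))-p(E(\beta_1))=\pm\int_{\beta_1}^{\beta_2}(b-\beta_0)f(b)\,db,
\end{equation}
with the upper sign if the map is increasing. Thus $p$ has limits at both ends of the energy interval. They are zero, by continuity at a finite end and by integrability at an infinite one. Hence $p(E(\beta))=\mp Q(\beta)$, and positivity selects the lower sign. The relation $p\,|dE|=f\,d\beta$ then gives the function $E(\beta)$ of Eq.~(\ref{sol}), up to a constant. This fixes $Z^n$, hence $Z$ and $\rho$, up to equivalence.

Conversely, define $E(\beta)$ by Eq.~(\ref{sol}), put $p(E(\beta))=Q(\beta)$, and let $p$ vanish outside the range of $E(\beta)$. Then $p$ is continuous, $p\,|dE/d\beta|=f$ and $p'/p=\beta-\beta_0$. The function $\Omega(E)=e^{\beta_0E}p(E)$ is therefore a regular total density of states which produces $f$. Its Laplace transform is finite for all $s>0$, because its logarithmic derivative decreases from $\infty$ to $0$.

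It remains to prove that $p$ is infinitely divisible. Indeed, if $p$ is the $n$-fold convolution of a probability measure $p_1$, then $p_1$ has no atoms, and $\rho(d\varepsilon)=e^{\beta_0\varepsilon}p_1(d\varepsilon)$ has the required properties.

\medskip\noindent
\textbf{Step 2: the form of the Stein kernel.} We check that $\varphi(\beta)=\tau(\beta)/\beta$ is a complete Bernstein function. Take first a normalized $f$ of the form (\ref{hcm}) with finite mean, so that $\alpha>0$. Expanding the right-hand side shows that
\begin{equation}
Q(\beta)=\int_0^\beta db\int_\beta^\infty db'\,(b'-b)f(b)f(b').
\end{equation}
Put $z=bb'/\beta$ and $y=(\beta-b)(b'-\beta)/\beta$, so that $b+b'=\beta+z+y$. This maps the region of integration bijectively onto the quadrant $z,y>0$. Moreover,
\[
(b'-b)\,db\,db'=\beta\,dz\,dy,\qquad(t+b)(t+b')=(t+\beta)(t+z)+ty.
\]
Dividing $Q$ by $\beta f(\beta)$, we obtain
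\begin{equation}
\varphi(\beta)=N'\int_0^\infty\!\!\int_0^\infty z^{\alpha-1}\prod_i\left(1+\frac z{t_i}+\frac y{t_i+\beta}\right)^{-\gamma_i}dz\,dy,
\end{equation}
where $N'=N\prod_it_i^{-\gamma_i}$. Now $(1+r)^{-\gamma_i}=\mathsf{E}[e^{-rG_i}]$, where the $G_i$ are independent gamma variables of shape $\gamma_i$ and unit scale. The integrals over $z$ and $y$ can then be done, and give
\begin{equation}
\varphi(\beta)=N'\Gamma(\alpha)\,\mathsf{E}\left[\Big(\sum_i\frac{G_i}{t_i}\Big)^{-\alpha}\Big(\sum_i\frac{G_i}{t_i+\beta}\Big)^{-1}\right].
\end{equation}
This is a positive mixture of reciprocals of Stieltjes functions, as required.

For a general HCM density, take functions $f_j\to f$ of the form (\ref{hcm}). The functions $\ln f_j$ are concave in $\ln\beta$, so they converge locally uniformly. Since $f$ and $\beta f$ are integrable, the graph of $\ln f$ against $\ln\beta$ has a chord of slope greater than $-1$ and a chord of slope less than $-2$. By concavity there are $C,\eta>0$ such that $f_j(\beta)\leq C\min(\beta^{-1+\eta},\beta^{-2-\eta})$ for all large $j$. By dominated convergence, the integrals, means and Stein kernels of the $f_j$ converge to those of $f$. The claim follows.

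\medskip\noindent
\textbf{Step 3: an auxiliary family.} Let $\varphi$ be any non-zero complete Bernstein function and $\tau=\beta\varphi$. For $\kappa,s>0$ define
\begin{equation}
w(\beta)=\frac1{\tau(\beta)}\exp\left[\int_{s/\kappa}^\beta\frac{s-\kappa b}{\tau(b)}\,db\right],\qquad(\tau w)'=(s-\kappa\beta)w.
\label{w}
\end{equation}
Since $\tau=O(\beta)$ at zero and $\tau=O(\beta^2)$ at infinity, the product $\tau w$ rises from $0$ to $1$ and returns to $0$. Consequently
\begin{equation}
\int_0^\infty|s-\kappa\beta|\,w(\beta)\,d\beta=2,
\label{two}
\end{equation}
and $w$ can be normalized to a probability density $f_{\kappa,s}$, which has mean $s/\kappa$. If $\tau$ is the Stein kernel of $f$, then $f_{1,\beta_0}=f$.

These densities depend continuously on $\varphi$. If $\varphi_j\to\varphi$ pointwise, the convergence is locally uniform by monotonicity, and so is that of $w_j$ to $w$. Equation~(\ref{two}) and Scheff\'e's lemma then give $w_j\to w$ in $L^1$.

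We claim that, for fixed $\kappa$ and $x>0$,
\begin{equation}
g_{\kappa,s}(x)=\int_0^\infty e^{-x\beta}f_{\kappa,s}(\beta)\,d\beta
\end{equation}
\emph{is a completely monotone function of $s$}. This property survives pointwise limits, so it suffices to treat $\varphi=\sum_jc_j\beta/(t_j+\beta)$. In that case
\begin{equation}
\tau(\beta)=\mu\beta-\lambda+\int_0^\infty e^{-\beta y}k(y)\,dy,
\end{equation}
with $\mu=\sum_jc_j$, $k(y)=\sum_jc_jt_j^2e^{-t_jy}$ and $\lambda=\int_0^\infty k(y)\,dy$. Multiply the second relation in (\ref{w}) by $e^{-x\beta}$ and integrate by parts. Writing $g=g_{\kappa,s}$, we find
\begin{equation}
(\kappa+\mu x)g'(x)+(s+\lambda x)g(x)=x\int_0^\infty g(x+y)k(y)\,dy.
\end{equation}
Since $g(0)=1$, this integrates to $g=K(0,\cdot)+Tg$, where
\begin{eqnarray}
K(z,x)=\exp\left[-\int_z^x\frac{s+\lambda r}{\kappa+\mu r}\,dr\right],\\
(Th)(x)=\int_0^xdz\,\frac{zK(z,x)}{\kappa+\mu z}\int_0^\infty h(z+y)k(y)\,dy.
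\end{eqnarray}
The operator $T$ preserves positivity, and $(T1)(x)\leq1-K(0,x)<1$.

The functions $T^jg$ decrease to a limit $h$ with $h=Th$ and $0\leq h\leq g$. This limit is continuous and vanishes at infinity, so it has a maximum at some point $x_0$. There $h(x_0)\leq h(x_0)(T1)(x_0)$, which forces $h=0$. Therefore
\begin{equation}
g=\sum_{j\geq0}T^jK(0,\cdot).
\end{equation}
The variable $s$ enters this series only through the factors $K$, each of which is a positive constant times $e^{-s\ell}$ with $\ell\geq0$. Every term is thus completely monotone in $s$, and so is the sum.

\medskip\noindent
\textbf{Step 4: infinite divisibility.} Assume first that $\varphi(\beta)\geq\delta(1+\beta)$ for some $\delta>0$. Then $1/\varphi$ is bounded, completely monotone and zero at infinity, so
\begin{equation}
F(\beta)=\int_0^\beta\frac{db}{\varphi(b)}=\int_0^\infty(1-e^{-x\beta})\,\Pi(dx)
\end{equation}
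for a positive measure $\Pi$. Shift the energy so that $E(\beta)=\int_\beta^\infty db/\tau(b)$. This function maps $(0,\infty)$ onto itself. Let $\beta(E)$ be its inverse, and put
\begin{equation}
Y_\kappa(s)=\int_0^\infty e^{-sE-\kappa F(\beta(E))}\,dE.
\end{equation}
In the variable $\beta$, the integrand is proportional to $f_{\kappa,s}$. Hence, for $\kappa>0$,
\begin{equation}
-\frac\partial{\partial\kappa}\ln Y_\kappa(s)=\int_0^\infty Ff_{\kappa,s}\,d\beta=\int_0^\infty[1-g_{\kappa,s}(x)]\,\Pi(dx).
\end{equation}
Also $Y_\kappa(s)\to1/s$ as $\kappa\to0$. The Laplace transform of $p$ is $Y_1(\beta_0+t)/Y_1(\beta_0)$. Integrating over $\kappa$, we can write it as $e^{-\Lambda(t)}$ with
\begin{equation}
\Lambda(t)=\ln\Big(1+\frac t{\beta_0}\Big)+\int_0^1d\kappa\int_0^\infty[g_{\kappa,\beta_0}(x)-g_{\kappa,\beta_0+t}(x)]\,\Pi(dx).
\end{equation}
By Step~3, $\Lambda'$ is completely monotone, and clearly $\Lambda(0)=0$. This is the criterion for a law on $[0,\infty)$ to be infinitely divisible \cite[Sec.~XIII.7]{feller}.

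In general, apply this to $\varphi+\delta(1+\beta)$ and let $\delta\to0$. The densities $f_{1,\beta_0}$ converge to $f$ in $L^1$. The functions $E(\beta)$, normalized by $E(\beta_0)=0$, converge pointwise. The laws of the energy therefore converge weakly to $p$. Weak limits of infinitely divisible laws are infinitely divisible, so Result~1 is proved.

\medskip
The gas just constructed depends on $n$. Let us now keep $u(x)$ fixed and let $n$ grow, as in \cite{touchette}. By Cram\'er's theorem \cite{dembo}, the probability that $\beta_{th}$ lies beyond a value $\beta$, on the side away from $\beta_0$, is $e^{-nI(\beta)+o(n)}$, where
\begin{equation}
I(\beta)=(\beta_0-\beta)\bar u(\beta)+\ln Z(\beta_0)-\ln Z(\beta).
\end{equation}
One differentiation gives
\begin{equation}
\frac{d^2\ln Z}{d\beta^2}=V(\beta),\qquad V(\beta):=\frac{I'(\beta)}{\beta-\beta_0}.
\label{V}
\end{equation}

\noindent
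\textbf{Result 2.} \textit{The rate function $I$ determines the gas up to equivalence. If $e^{-I}$ is any non-constant HCM function with maximum value $1$ at $\beta_0$, then $I$ is the rate function of $\beta_{th}$ for some gas.}

\medskip
Uniqueness follows from Eq.~(\ref{V}). For existence, let $e^{-I_j}$ be functions of the form (\ref{hcm}) converging to $e^{-I}$. They satisfy
\begin{equation}
\frac{\beta I_j'(\beta)-\beta_0I_j'(\beta_0)}{\beta-\beta_0}=\sum_i\frac{\gamma_it_i}{(t_i+\beta_0)(t_i+\beta)}.
\end{equation}
The $I_j$ are convex in $\ln\beta$, so $I_j'\to I'$. As $I'(\beta_0)=0$, it follows that $\beta V(\beta)$ is a non-zero Stieltjes function. Hence $V(\beta)=\int e^{-\beta y}M(dy)$ for a positive measure $M$ on $(0,\infty)$. The rest is the standard construction of an infinitely divisible exponential family \cite{letac}. The function
\begin{equation}
\ln Z(\beta)=\int_0^\infty\left[e^{-(\beta-\beta_0)y}-1+(\beta-\beta_0)y\right]\frac{e^{-\beta_0y}}{y^2}\,M(dy)
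\end{equation}
solves Eq.~(\ref{V}). By the L\'evy--Khintchine formula, $Z(\beta)=\int e^{-(\beta-\beta_0)\varepsilon}p_1(d\varepsilon)$ for a probability measure $p_1$, and we take $\rho(d\varepsilon)=e^{\beta_0\varepsilon}p_1(d\varepsilon)$. The L\'evy measure of $p_1$ has total mass $\int_{\beta_0}^\infty(\beta-\beta_0)V(\beta)\,d\beta$, which is infinite because $\beta^2V$ is non-decreasing. So $p_1$ has no atoms \cite[Thm.~27.4]{sato}, and the proof is complete.

\section{Mixed distributions at high energy}
\label{s4}

The mixed distribution of \cite{touchette} is $\tilde L(x)=B(u(x))$, where
\begin{equation}
B(\varepsilon)=\left\langle\frac{e^{-\beta\varepsilon}}{Z(\beta)}\right\rangle.
\label{mix}
\end{equation}
We now find its tail at a fixed system size. Independence plays no role here, so we consider any system whose total density of states $\Omega(dE)$ has a finite Laplace transform at all positive arguments. The function $Z$ remains the partition function of the observed degree of freedom.

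Let $\beta=b(E)$ be a function of the total energy, with a positive lower bound on each half-line $E\leq E_1$. We suppose that $b(E)\sim\bar b(E)$ as $E\to\infty$, where $\bar b$ is positive and non-increasing on $[0,\infty)$ and tends to zero. Here and below, $\sim$ means that the ratio tends to one. Define
\begin{equation}
J(\varepsilon)=\inf_{E\geq0}\,[\beta_0E+\varepsilon\bar b(E)].
\end{equation}

\noindent
\textbf{Result 3.} \textit{As $\varepsilon\to\infty$, one has $\ln B(\varepsilon)\leq-[1+o(1)]J(\varepsilon)$. Suppose in addition that, as $E\to\infty$,}
\begin{equation}
\fl\qquad\ln Z(b(E))\leq o(E),\qquad\ln\Omega([E,(1+\delta)E])\geq-o(E)\quad\mbox{\textit{for each} }\delta>0.
\label{cond}
\end{equation}
\textit{Then $\ln B(\varepsilon)\sim-J(\varepsilon)$. In this case, for $\nu>0$, one has $B(\varepsilon)=\varepsilon^{-\nu+o(1)}$ if and only if $\ln[1/b(E)]\sim\beta_0E/\nu$.}

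\medskip
The second condition in (\ref{cond}) only excludes wide, nearly empty gaps in the spectrum. To prove the result, observe that for every $E\geq0$ the monotonicity of $\bar b$ gives
\begin{equation}
\min\{\beta_0E,\varepsilon\bar b(E)\}\leq J(\varepsilon)\leq\beta_0E+\varepsilon\bar b(E).
\label{sand}
\end{equation}
In particular, $J\to\infty$ and $J=o(\varepsilon)$.

For the upper bound, choose $\varepsilon_0$ with $\rho(-\infty,\varepsilon_0]>0$. Then
\begin{equation}
e^{-\beta\varepsilon}/Z(\beta)\leq Ce^{-\beta(\varepsilon-\varepsilon_0)}\qquad(\beta>0).
\label{kernel}
\end{equation}
Fix $0<\theta<1$, and take $E_1>0$ such that $b\geq\theta\bar b$ above $E_1$. Total energies below $E_1$ contribute a term exponentially small in $\varepsilon$, which is negligible since $J=o(\varepsilon)$. For $E\geq E_1$ and large $\varepsilon$,
\[
b(E)(\varepsilon-\varepsilon_0)\geq\theta^2\varepsilon\bar b(E)\geq\theta^2[J(\varepsilon)-\beta_0E].
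\]
These energies therefore contribute at most $Ce^{-\theta^2J}\langle e^{\theta^2\beta_0E}\rangle$, and the average is finite. Letting $\theta\to1$ gives the bound.

For the lower bound, choose $E_*$ with $\beta_0E_*+\varepsilon\bar b(E_*)\leq J+1$. Since $J=o(\varepsilon)$, we have $E_*\to\infty$. Keep only the energies in $[E_*,(1+\delta)E_*]$, on which $b\leq(1+\delta)\bar b(E_*)$ for large $\varepsilon$. By (\ref{cond}),
\[
\ln B(\varepsilon)\geq-(1+\delta)[\beta_0E_*+\varepsilon\bar b(E_*)]-o(E_*)\geq-[1+\delta+o(1)]J(\varepsilon).
\]
As $\delta$ is arbitrary, $\ln B\sim-J$.

Finally, put $\ell(E)=\ln[1/\bar b(E)]$. If $\ell\sim\beta_0E/\nu$, the choices $\beta_0E=(1\pm\delta)\nu\ln\varepsilon$ in (\ref{sand}) give $J\sim\nu\ln\varepsilon$. Conversely, suppose that $J\sim\nu\ln\varepsilon$. The right inequality in (\ref{sand}) with $\varepsilon=e^{\ell(E)}$ gives $\beta_0E\geq[\nu+o(1)]\ell(E)$. The left one with $\varepsilon=e^{(1+\delta)\ell(E)}$ gives $\beta_0E\leq[(1+\delta)\nu+o(1)]\ell(E)$. This proves Result~3. We draw two consequences from it.

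\begin{itemize}
\item \textbf{Interacting particles.} Take $N$ momentum components of unit mass, positions in a set of finite volume, and any potential energy $\Phi$ which is bounded from below and finite on a set of positive volume. We may assume $\Phi\geq0$. Define $\beta_{th}$ by equating the total energy to its canonical mean at $\beta$, which is $N/(2\beta)+\langle\Phi\rangle_\beta$. By dominated convergence, $\beta\langle\Phi\rangle_\beta\to0$ as $\beta\to0$. Hence $b(E)\sim N/(2E)$.

One momentum component $x$ is Maxwellian at each $\beta$, with $\varepsilon=x^2/2$ and $Z=(2\pi/\beta)^{1/2}$, so the first condition in (\ref{cond}) holds. The second is seen by putting all but a bounded amount of energy into the momenta. Since $J(\varepsilon)\sim(2N\beta_0\varepsilon)^{1/2}$, we obtain
\begin{equation}
\ln\tilde L(x)\sim-\sqrt{N\beta_0}\,|x|.
\label{univ}
\end{equation}
The exponential tail of \cite{touchette} thus holds at every $N$, with a rate independent of the interaction. If the particles are confined by a potential instead of a box, then $b(E)\geq N/(2E)$, and Eq.~(\ref{univ}) remains true as an upper bound.

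\item \textbf{Power laws for independent particles.} Use $\beta_{th}$, and assume that $\bar u(0+)=\infty$, so that $\beta_{th}>0$. Assume also that $\rho$ satisfies the second condition in (\ref{cond}). Then $\Omega$ does too, as one sees by keeping $n-1$ particles at bounded energy. The first condition is automatic, because $\ln Z(\beta)\leq\ln Z(\delta)+\delta\bar u(\beta)$ for each $\delta>0$ and all small $\beta$. By Result~3, a power law of exponent $\nu=nc\beta_0$ occurs if and only if $\bar u(\beta)\sim c\ln(1/\beta)$ as $\beta\to0$.

This behavior makes $\bar u$ integrable at zero, so the total volume $Z(0)$ is finite, and $-Z'(\beta)\sim cZ(0)\ln(1/\beta)$. Negative energies contribute a bounded amount to $Z'$. Karamata's Tauberian theorem \cite[Sec.~XIII.5]{feller} therefore turns the criterion into
\begin{equation}
Z(0)<\infty\quad\mbox{and}\quad\int_0^E\varepsilon\,\rho(d\varepsilon)\sim cZ(0)\ln E.
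\label{crit}
\end{equation}
An example is $u(x)=c/x$ on $0<x<1$. A state space of infinite volume never gives a power law.
\end{itemize}

\section{The case of the $\chi^2$ density}
\label{s5}

We now return to the question of \cite{touchette}. Throughout this section, $a=n/2$ and $c=1/(2\beta_0)$.

The Stein kernel of $f_n^B$ is $\tau=\beta/(nc)$. Result~1 gives $\beta_\Omega=\beta_0e^{-E/(nc)}$ and, up to equivalence,
\begin{equation}
\Omega_n(E)=\exp\left(-ae^{-E/(nc)}\right),\qquad Z(\beta)=\left[a^{-nc\beta}\,\Gamma(nc\beta)\right]^{1/n}.
\label{gumbel}
\end{equation}
\emph{This is the only regular gas of $n$ particles for which $\beta_\Omega$ has exactly Beck's density.} In this special case the total energy has a log-gamma law, whose infinite divisibility is classical.

For comparison, the density (\ref{fld}) has $\tau=\beta^2/a$ and $\Omega_n\propto E^a$. It is therefore exact for $u(x)=|x|^{2n/(n+2)}$, which tends to a quadratic energy as $n\to\infty$. The log-normal density with mean $\beta_0$ and logarithmic variance $\sigma^2$ has
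\begin{equation}
\tau(\beta)=\sigma^2\beta_0^2\int_0^1(\beta/\beta_0)^{1+r}e^{\sigma^2r(1-r)/2}\,dr.
\end{equation}
Here the existence of the gas rests on Steps~3 and~4. Its energy is bounded from below, since $1/\tau$ is integrable at infinity.

Next, let $u(x)$ be independent of $n$. The rate function of Eq.~(\ref{fB}) is $I=\frac12(t-1-\ln t)$ with $t=\beta/\beta_0$. Equation~(\ref{V}) gives $V=c/\beta$, so that
\begin{equation}
Z(\beta)=(\beta/\beta_0)^{c\beta}e^{-c\beta},\qquad\beta_{th}=\beta_0e^{-U_n/c}.
\label{landau}
\end{equation}
Up to a shift and a change of the energy scale, this is the Laplace transform $s^s$ of the Landau distribution \cite{landau,letac}. By Result~2, \emph{$\beta_{th}$ has the large deviations of Beck's density if and only if the gas is equivalent to this Landau gas}. Stirling's formula shows that the partition function (\ref{gumbel}) converges to (\ref{landau}) as $n\to\infty$.

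An explicit energy function follows from the representation of stable laws in \cite{cms}. Let $A(\theta)=(\theta/\sin\theta)e^{1-\theta\cot\theta}$. Hankel's integral for $1/\Gamma(1+r)$, taken along the path $r\theta e^{i\theta}/\sin\theta$, reads
\begin{equation}
\frac1\pi\int_0^\pi A(\theta)^{-r}d\theta=\frac{r^re^{-r}}{\Gamma(1+r)}\qquad(r>0).
\label{hankel}
\end{equation}
It follows that
\begin{equation}
u(\theta,v)=c\ln\frac{A(\theta)}{2\ln(1/v)},\qquad0<\theta<\pi,\quad0<v<1,
\end{equation}
with volume element $d\theta\,dv/\pi$, has the partition function (\ref{landau}).

This gas can be solved at every $n$. By Eq.~(\ref{hankel}), the function $nc\ln[aA(\theta)/\xi]$ with $\xi=\ln(1/v)$ has the partition function $Z^n$, so it has the same canonical law as $E_n$. Under the canonical weight, $\xi$ is a gamma variable of shape $a+1$, and $\theta$ is independent of it with density proportional to $A^{-a}$. Since $\beta_{th}=\beta_0\xi/[aA(\theta)]$, its exact density is
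\begin{equation}
f_n(\beta)=\frac{ae^at^a}{\pi\beta_0}\int_0^\pi A(\theta)e^{-atA(\theta)}d\theta.
\end{equation}
The function $A$ is increasing, and $A=1+\theta^2/2+O(\theta^4)$. Laplace's method and Stirling's formula then give
\begin{equation}
f_n(\beta)=f_n^B(\beta)\sqrt{\beta/\beta_0}\,[1+O(1/n)],
\end{equation}
uniformly for $\beta$ bounded away from zero.

The two densities are never equal. Indeed, Eq.~(\ref{landau}) gives $\langle\ln\beta_{th}\rangle=\ln\beta_0$, while the mean of $\ln\beta$ under $f_n^B$ is smaller by Jensen's inequality. Equality for infinitely many $n$ would force the gas to be the Landau gas, so no fixed $u(x)$ gives $\beta_{th}$ the density $f_n^B$ for infinitely many $n$. Likewise, no fixed regular gas gives $\beta_\Omega$ this density for two values of $n$, because $Z$ in Eq.~(\ref{gumbel}) behaves as $\beta^{-1/n}$ near zero.

Both solutions have energies unbounded from below. This cannot be avoided.

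\medskip\noindent
\textbf{Result 4.} \textit{Let $\beta$ be $\beta_{th}$, or $\beta_\Omega$ for a regular gas, and let $n\geq1$. If $u$ is bounded from below, then $\langle e^{\eta\beta}\rangle=\infty$ for every $\eta>0$, so $\beta$ has no $\chi^2$ density of any shape or scale. Moreover, for no $u$ with $\beta>0$ is the mixed distribution (\ref{mix}) a bounded $q$-exponential of $u$ with $q>1$.}

\medskip
To prove this, shift the essential infimum of $u$ to zero. Then $\bar u(b)\to0$ and $\ln Z(b)=o(b)$ as $b\to\infty$. Put $b_j=2^j\beta_0$ and $\delta_j=1-\bar u(b_{j+1})/\bar u(b_j)$. The product of the factors $1-\delta_j$ vanishes, so $\delta_j\geq j^{-2}$ for infinitely many $j$. By Markov's inequality, the event $U_n<\bar u(b_j)$ has probability at least $\delta_j$ in a bath at $b_{j+1}$. Returning to the bath at $\beta_0$ and using $E_n\geq0$, we get
\begin{equation}
\Pr(\beta_{th}>b_j)\geq\delta_j\left[Z(b_{j+1})/Z(\beta_0)\right]^n=e^{-o(b_j)}
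\end{equation}
along these $j$. This excludes all exponential moments of $\beta_{th}$.

For $\beta_\Omega$, suppose that $R=\langle e^{\eta\beta_\Omega}\rangle$ is finite, and let $m(E)=\Pr(E_n\leq E)$. Since $p$ vanishes at the lowest energy, Jensen's inequality gives
\begin{equation}
\frac{m'(E)}{m(E)}=\langle\beta_\Omega-\beta_0\,|\,E_n\leq E\rangle\leq\frac1\eta\ln\frac R{m(E)}.
\end{equation}
Where $m$ is small, $\ln\ln(R/m)$ thus has a bounded derivative. So $m$ cannot reach zero at a finite energy, which is a contradiction.

Lastly, if $\tilde L$ is a bounded $q$-exponential with $q>1$, then $u$ is bounded from below. After the same shift, $B(\varepsilon)\propto(\varepsilon+\eta)^{-\nu}$ for $\rho$-almost all $\varepsilon$, with $\eta,\nu>0$. By (\ref{kernel}), $B$ is analytic for $\varepsilon>0$. As $\rho$ has no atoms, the identity holds for all $\varepsilon>0$. Inverting the Laplace transform shows that $\beta$ has a density proportional to $Z(\beta)\beta^{\nu-1}e^{-\eta\beta}$. Since $Z$ is decreasing, this density has exponential moments, contrary to what we just proved. This completes the proof.

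Power-law \emph{tails} do occur. For the Landau gas, $b(E)=\beta_0e^{-E/(nc)}$ and the density of states decays as $E^{-2}$. Result~3 gives $B(\varepsilon)=\varepsilon^{-n/2+o(1)}$, which is the Tsallis exponent for $q=1+2/n$.

The gas (\ref{gumbel}) shows that the tail can depend on the definition of temperature. With $\beta_\Omega$, the weight $f_n^B/Z$ behaves as $\beta^{n/2-1+1/n}$ near zero, so $B(\varepsilon)\sim C\varepsilon^{-n/2-1/n}$. With $\beta_{th}$, one has $n\bar u(\beta)\sim1/\beta$, and Result~3 gives $\ln B(\varepsilon)\sim-2\sqrt{\beta_0\varepsilon}$. The two definitions, which were identified in \cite{touchette} for large $n$, must therefore be kept apart when tails are computed.

\section{Concluding remarks}
\label{s6}

The canonical fluctuations of independent particles can reproduce each of the standard superstatistical densities exactly. The form of $f(\beta)$ is therefore not, on its own, evidence of interactions or of a departure from equilibrium. It does constrain the energy function strongly. The $\chi^2$ density needs energies unbounded from below, and a power-law tail built on $\beta_{th}$ needs the finite state space of Eq.~(\ref{crit}). For particles with the usual kinetic energy and a potential bounded from below, the momentum tail built on $\beta_{th}$ is never heavier, to leading exponential order, than that of the perfect gas. We make no claim that the gases constructed here describe turbulence or scattering experiments.

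Two questions remain. The HCM property is sufficient in Result~1, but we have not characterized all the densities which can be realized for every $n$. Also, our exact construction concerns $\beta_\Omega$. For $\beta_{th}$, we have excluded an exact $\chi^2$ density when $u$ is bounded from below, and also when one $u$ must give $f_n^B$ for infinitely many $n$. We have not decided whether an energy unbounded from below can achieve it at one given $n$.

\begin{thebibliography}{99}
\bibitem{touchette} Touchette H 2002 Temperature fluctuations and mixtures of equilibrium states in the canonical ensemble, arXiv:cond-mat/0212301
\bibitem{wilk} Wilk G and W\l odarczyk Z 2000 \textit{Phys. Rev. Lett.} \textbf{84} 2770
\bibitem{beck} Beck C 2001 \textit{Phys. Rev. Lett.} \textbf{87} 180601
\bibitem{beckcohen} Beck C and Cohen E G D 2003 Superstatistics \textit{Physica} A \textbf{322} 267
\bibitem{bcs} Beck C, Cohen E G D and Swinney H L 2005 From time series to superstatistics \textit{Phys. Rev.} E \textbf{72} 056133
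\bibitem{davis2026} Davis S 2026 Reconstruction of the superstatistical temperature distribution from single-particle kinetic energies, arXiv:2609.15466
\bibitem{aringazin} Aringazin A K and Mazhitov M I 2002 Quasicanonical Gibbs distribution and Tsallis nonextensive statistics, arXiv:cond-mat/0204359
\bibitem{falcioni} Falcioni M, Villamaina D, Vulpiani A, Puglisi A and Sarracino A 2011 Estimate of temperature and its uncertainty in small systems, arXiv:1106.4848
\bibitem{biro} Bir\'o T S, Barnaf\"oldi G G, V\'an P and \"Urm\"ossy K 2014 Statistical power-law spectra due to reservoir fluctuations, arXiv:1404.1256
\bibitem{davis2018} Davis S and Guti\'errez G 2018 Temperature is not an observable in superstatistics \textit{Physica} A \textbf{505} 864
\bibitem{tb} Touchette H and Beck C 2005 Asymptotics of superstatistics \textit{Phys. Rev.} E \textbf{71} 016131
\bibitem{beck2006} Beck C 2006 Stretched exponentials from superstatistics \textit{Physica} A \textbf{365} 96
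\bibitem{cek} Cordero-Erausquin D and Klartag B 2015 Moment measures \textit{J. Funct. Anal.} \textbf{268} 3834
\bibitem{fathi} Fathi M 2019 Stein kernels and moment maps \textit{Ann. Probab.} \textbf{47} 2172
\bibitem{dfm} Duhalde X, Foucart C and Ma C 2014 On the hitting times of continuous-state branching processes with immigration \textit{Stoch. Process. Appl.} \textbf{124} 4182
\bibitem{vidmar} Vidmar M 2021 Continuous-state branching processes with spectrally positive migration, arXiv:2107.05102
\bibitem{bosch} Bosch P and Simon T 2013 On the self-decomposability of the Fr\'echet distribution, arXiv:1302.3097
\bibitem{bondesson} Bondesson L 1992 \textit{Generalized Gamma Convolutions and Related Classes of Distributions and Densities} (New York: Springer)
\bibitem{landau} Landau L 1944 On the energy loss of fast particles by ionization \textit{J. Phys. (USSR)} \textbf{8} 201
\bibitem{letac} Letac G 2021 Duality for real and multivariate exponential families, arXiv:2104.05510
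\bibitem{ssv} Schilling R L, Song R and Vondra\v{c}ek Z 2010 \textit{Bernstein Functions: Theory and Applications} (Berlin: de Gruyter)
\bibitem{feller} Feller W 1971 \textit{An Introduction to Probability Theory and Its Applications} vol~II, 2nd edn (New York: Wiley)
\bibitem{dembo} Dembo A and Zeitouni O 1998 \textit{Large Deviations Techniques and Applications} 2nd edn (New York: Springer)
\bibitem{sato} Sato K 1999 \textit{L\'evy Processes and Infinitely Divisible Distributions} (Cambridge: Cambridge University Press)
\bibitem{cms} Chambers J M, Mallows C L and Stuck B W 1976 A method for simulating stable random variables \textit{J. Am. Stat. Assoc.} \textbf{71} 340
\end{thebibliography}

\end{document}
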